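\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}

\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Opt}{\mathrm{Opt}}

\title{Twenty questions, with short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the ``20 questions'' game, an element $x$ is drawn from a known distribution $\pi$ on $\{1,\ldots,n\}$ and has to be identified with few Yes/No questions on average. Dagan, Filmus, Gabizon and Moran proved that the questions ``$x<c$?'' and ``$x=c$?'' suffice for an average of at most $H(\pi)+1$. Their proof goes through an auxiliary game and the numerical evaluation of an infinite series. We prove the same theorem, for the same algorithm, by one short induction. Its only numerical input is three inequalities between integers.

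We also shorten the proof of their second main result, that a fixed set of $1.25^{n+o(n)}$ questions supports an optimal strategy for every distribution.
\end{abstract}

\section{Introduction}

Alice draws a secret element $x$ from a distribution $\pi$ on $n$ objects. Bob knows $\pi$, and wants to learn $x$ by asking Yes/No questions. He needs at least $H(\pi)$ questions on average, and with a Huffman code he needs fewer than $H(\pi)+1$, provided that he may ask about arbitrary sets. Dagan, Filmus, Gabizon and Moran~\cite{DFGM} discovered that much smaller sets of questions do as well, whether Bob is measured against the entropy or against the Huffman code itself. We give simpler, self-contained proofs of their two main theorems, one for each benchmark.

\paragraph{Information-theoretical benchmark.}
Our main subject is the first of these theorems, in which the objects are linearly ordered.

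\begin{theorem*}[restatement of Theorem~\ref{thm:main}]
Given $\pi$, one can compute in time $O(n\log n)$ a strategy that asks only comparison and equality queries, and whose expected number of queries is at most $H(\pi)+1$.
\end{theorem*}

The algorithm of~\cite{DFGM} tests the likeliest candidate if its conditional probability is at least $0.3$, and otherwise asks the most balanced comparison. A direct induction on the bound $H(\pi)+1$ fails, since an unbalanced comparison loses a little and nothing pays for the loss. The induction hypothesis has to carry some savings.

In~\cite{DFGM} the savings are a function of the \emph{largest} conditional probability. This function is defined as the value of a game. It is estimated by following the largest probability through arbitrarily many comparisons, which leads to an infinite series that is evaluated numerically.

We keep the savings on the \emph{first and last} candidates instead, and take them to be a quarter of their probabilities. A comparison creates two new endpoints, and one of them weighs at least as much as the imbalance. Every comparison is therefore paid for on the spot, and neither the game nor the series is needed. This induction is Lemma~\ref{lem:induction}.

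\paragraph{Combinatorial benchmark.}
The second theorem concerns strategies that are exactly optimal.

\begin{theorem*}[restatement of Theorems~\ref{thm:ub} and~\ref{thm:lb}]
Some set of $1.25^{n+o(n)}$ questions supports an optimal strategy for every distribution on $n$ objects. For infinitely many $n$, every such set has at least $1.25^{n-o(n)}$ questions.
\end{theorem*}

The upper bound in~\cite{DFGM} rests on an iteratively constructed partition of the objects, a notion of maximum relative density, and an optimization over the size of the questions. We replace the partition by listing the objects in order of probability and taking every other one. We avoid the other two steps by putting each object in a random question with probability $1/5$. The reduction to dyadic distributions and the lower bound follow~\cite{DFGM}, and are included for completeness.

\paragraph{Related work.}
With comparisons alone, Gilbert and Moore~\cite{GM} achieved $H(\pi)+2$. Always asking the most balanced comparison is the weight-balancing rule of Rissanen~\cite{Rissanen}. From Horibe's analysis of this rule~\cite{Horibe} we take the observation that the imbalance of a best cut is bounded by the weight of an element next to it. Endpoint terms are also familiar in this setting: Yeung~\cite{Yeung} proved the bound $H(\pi)+2-\pi_1-\pi_n$, and Bruno et al.~\cite{BDDV} give refinements. Our contribution is to show that such a term, with coefficient $1/4$ and switched off when one element dominates, survives equality queries and yields $H(\pi)+1$.

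The results of~\cite{DFGM} also appear in Dagan's thesis~\cite{Dagan}, and the second one in~\cite{DFGM2}. Filmus and Mehalel~\cite{FM} extended the second one to $d$-ary questions along the original lines, and characterized the right exponent for every $n$. We know of no earlier simplification of either proof.

\section{Preliminaries}

\paragraph{Notation.}
Logarithms are to base $2$. Distributions are over $X_n=\{x_1\prec\cdots\prec x_n\}$. We write $\pi_i=\pi(x_i)$, call $\pi(S)$ the \emph{weight} of $S$, and let $\pi|_S$ be $\pi$ conditioned on $S$. The entropy is $H$, the binary entropy function is $h$, and
\[
 s(p)=1-h(p).
\]
The function $s$ is convex, symmetric about $1/2$, and positive except that $s(1/2)=0$.

\paragraph{Decision trees.}
A \emph{question} is a subset of $X_n$, and is answered by saying whether it contains $x$. A strategy for $\pi$ is a binary decision tree with one leaf for each element of the support. Its \emph{cost} is the expected depth of $x\sim\pi$, and its \emph{redundancy} is its cost minus $H(\pi)$. The least possible cost is $\Opt(\pi)$.

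For a set of questions $\cQ$, let $r^H(\cQ)$ be the supremum over $\pi$ of the least redundancy of a tree using $\cQ$. The set $\cQ$ is \emph{optimal} if for every $\pi$ some tree using $\cQ$ has cost $\Opt(\pi)$. As in~\cite{DFGM}, $u^{\Opt}(n,0)$ is the least size of an optimal set.

\paragraph{The chain rule.}
Fix a tree for $\pi$, and identify each node with its set $S$ of \emph{candidates}, the elements of the support that reach it. Let $R(S)$ be $\pi(S)$ times the redundancy of the subtree at $S$ with respect to $\pi|_S$. Thus $R$ is zero at the leaves, and at the root it is the redundancy of the tree.

Suppose that $S$ has children $A$ and $B$. The cost at $S$ is $1$ plus the weighted average of the costs at $A$ and $B$. The entropy at $S$ is $h(\pi(A)/\pi(S))$ plus the weighted average of their entropies. Subtracting,
\begin{equation}\label{eq:chain}
 R(S)=\pi(S)\,s\!\left(\frac{\pi(A)}{\pi(S)}\right)+R(A)+R(B).
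\end{equation}

\section{Comparisons and equality tests}

Let $\cQ_\prec$ consist of the questions ``$x\prec x_i$?'', and $\cQ_=$ of the questions ``$x=x_i$?''.

\begin{theorem}[\cite{DFGM}]\label{thm:main}
For all $n\ge2$ we have $r^H(\cQ_\prec\cup\cQ_=)=1$. Given $\pi$, a tree of redundancy at most $1$ using these questions can be computed in time $O(n\log n)$.
\end{theorem}

The distribution $(1-\epsilon,\epsilon,0,\ldots,0)$ requires one question, and its entropy tends to $0$ with $\epsilon$. Hence $r^H(\cQ_\prec\cup\cQ_=)\ge1$. For the upper bound we analyze the algorithm of~\cite{DFGM}.

\subsection{The algorithm}

Let $S$ be the current set of candidates, initially the support of $\pi$. Write $w=\pi(S)$, and let $m$ be the largest weight of an element of $S$.
\begin{enumerate}
\item If $|S|=1$, output its element.
\item Otherwise, if $m\ge0.3w$, ask an equality query about an element of $S$ of weight $m$.
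\item Otherwise, ask a comparison that cuts $S$ into parts $A\prec B$ with $|\pi(A)-\pi(B)|$ minimal.
\end{enumerate}
After each query, repeat with the candidates that agree with the answer.

\subsection{Bounding the redundancy}

We use three linear bounds on $s$, which are verified in Lemma~\ref{lem:chords} below:
\begin{align}
 s(p)&\le p && \text{for } 2/7\le p\le 1, \label{eq:a}\\
 s(p)&\le p/2 && \text{for } 2/7\le p\le 6/7, \label{eq:b}\\
 s(p)&\le (2p-1)/4 && \text{for } 1/2\le p\le 2/3. \label{eq:c}
\end{align}
Let $e(S)=\pi(\min S)+\pi(\max S)$, where $\min S$ and $\max S$ are the first and last elements of $S$ in the order $\prec$. At the root $w=1$, so the next lemma shows that the redundancy is at most $1$.

\begin{lemma}\label{lem:induction}
Every node $S$ of the algorithm's tree satisfies $R(S)\le w$. If $m\le\frac67w$, then moreover
\[
 R(S)\le w-\frac{e(S)}{4}.
\]
\end{lemma}

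\begin{proof}
We use induction on $|S|$. At a leaf $R(S)=0$ and $m=w$, so the lemma holds.

\emph{Equality queries.} Here $m/w\ge0.3>2/7$. One child is a leaf and the other has weight $w-m$, so \eqref{eq:chain} and the induction hypothesis give
\[
 R(S)\le w\,s(m/w)+w-m.
\]
By \eqref{eq:a} this is at most $w$. If $m\le\frac67w$, then by \eqref{eq:b} it is at most $w-m/2\le w-e(S)/4$.

\emph{Comparisons.} Here $m<0.3w$. By symmetry assume that $\delta=\pi(A)-\pi(B)\ge0$, and let $y=\max A$. Moving $y$ across the cut changes the imbalance to $|\delta-2\pi(y)|$. This cannot be smaller than $\delta$, and so
\[
 \delta\le\pi(y)\le m.
\]
Both $A$ and $B$ therefore weigh at least $(w-m)/2>\frac76m$, so the stronger bound of the lemma applies to both. Their endpoints are the two endpoints of $S$ together with $y$ and $\min B$, whence $e(A)+e(B)\ge e(S)+\delta$. Finally, $\pi(A)/w=(1+\delta/w)/2$ lies in $[1/2,2/3]$, so \eqref{eq:chain} and \eqref{eq:c} give
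\[
 R(S)\le\frac{\delta}{4}+w-\frac{e(A)+e(B)}{4}\le w-\frac{e(S)}{4}. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:chords}
Inequalities \eqref{eq:a}, \eqref{eq:b} and \eqref{eq:c} hold.
\end{lemma}

\begin{proof}
Since $s$ is convex, it is enough to check the ends of each interval. We have $s(1/2)=0$ and $s(1)=1$. It remains to see that $s(2/7)\le1/7$, $s(6/7)\le3/7$ and $s(2/3)\le1/12$. After clearing denominators and exponentiating, these read
\[
 2^8\,5^5\le7^7,\qquad 2^4\,6^6\le7^7,\qquad 2^{19}\le3^{12},
\]
that is, $800000\le823543$, $746496\le823543$ and $524288\le531441$.
\end{proof}

\subsection{Running time}

We count arithmetic operations at unit cost. Store the weights at the leaves of a balanced binary tree, each node of which records the total weight and a heaviest element below it. This structure is built in time $O(n)$. In time $O(\log n)$ it can set a weight to zero, or report for an interval its weight, a heaviest element, and its median (the first element at which the running sum reaches half the weight).

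Represent a set of candidates by an interval, and zero the weight of an element once it has been tested for equality. A leaf is recognized by $m=w$. A best cut lies immediately before or after the median, since $\pi(A)-\pi(B)$ is monotone in the position of the cut. The nodes waiting to be processed have disjoint intervals, so their updates do not interfere. Each of the at most $2n-1$ nodes thus takes time $O(\log n)$. This completes the proof of Theorem~\ref{thm:main}.

\section{Combinatorial benchmark --- optimal sets of questions}

We turn to the second main result of~\cite{DFGM}. This section is independent of the previous one.

\begin{theorem}[\cite{DFGM}]\label{thm:ub}
For all $n\ge2$ we have $u^{\Opt}(n,0)\le1.25^n\cdot2^{O(\log^2n)}$.
\end{theorem}

\begin{theorem}[\cite{DFGM}]\label{thm:lb}
If $n=5\cdot2^k$ then $u^{\Opt}(n,0)\ge1.25^n/O(\sqrt n)$. For general $n\ge2$ the same bound holds with $1.232$ in place of $1.25$.
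\end{theorem}

\paragraph{Section organization.}
Section~\ref{sec:dyadic} recalls the reduction of~\cite{DFGM} to a hitting problem. Section~\ref{sec:ub} contains the new proof of Theorem~\ref{thm:ub}, and Section~\ref{sec:lb} proves Theorem~\ref{thm:lb}.

\subsection{Reduction to dyadic hitters}\label{sec:dyadic}

A distribution $\mu$ is \emph{dyadic} if its nonzero probabilities are powers of $2$, and \emph{non-constant} if there are at least two of them. A set $Q$ \emph{splits} $\mu$ if $\mu(Q)=1/2$. A \emph{dyadic hitter} is a set of questions that contains a splitting set for every non-constant dyadic distribution. The following two lemmas are from~\cite{DFGM}.

\begin{lemma}\label{lem:prefix}
If a finite non-increasing sequence of numbers from $\{\frac12,\frac14,\frac18,\ldots\}$ has sum at least $1/2$, then one of its prefixes has sum exactly $1/2$.
\end{lemma}

\begin{proof}
Let $q$ be the term that first brings the sum to $1/2$ or more. Both the preceding sum and $1/2$ are multiples of $q$, so the preceding sum is $1/2-q$.
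\end{proof}

\begin{lemma}\label{lem:hitter}
The optimal sets of questions are exactly the dyadic hitters. There are at most $n^n$ non-constant dyadic distributions.
\end{lemma}

\begin{proof}
Given a dyadic hitter and a dyadic $\mu$, keep asking questions that split the current conditional distribution. Each answer doubles the surviving probabilities, so $x$ is found at depth exactly $\log(1/\mu(x))$. Given any $\pi$, apply this to $\mu(x)=2^{-d(x)}$, where $d(x)$ is the depth of $x$ in an optimal tree for $\pi$ (and $\mu=0$ off the support). The new tree has the same depths, so the hitter is optimal.

By Lemma~\ref{lem:prefix}, the set of all questions is a dyadic hitter. Hence every non-constant dyadic $\mu$ has a tree with depths $\log(1/\mu(x))$, whose redundancy is $0$. By \eqref{eq:chain}, a tree whose first question does not split $\mu$ has positive redundancy. So every optimal set is a dyadic hitter. Finally, these depths lie between $1$ and $n-1$, so each $\mu_i$ has at most $n$ possible values, including zero.
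\end{proof}

\subsection{Upper bound}\label{sec:ub}

As in~\cite{DFGM}, we obtain many splitting sets by choosing about half of each of $O(\log n)$ blocks of equally likely elements. Here the blocks are read off from the sorted order.

\begin{lemma}\label{lem:random}
Let $Q$ contain each element of $X_n$ independently with probability $1/5$. For every non-constant dyadic $\mu$,
\[
 \Pr[Q\text{ splits }\mu]\ge\rho:=\tfrac14\,(4/5)^n\,(2n)^{-\log(2n)}.
\]
\end{lemma}

\begin{proof}
Relabel so that $\mu_1\ge\cdots\ge\mu_n$. Since $\mu_2\ge\mu_3$, $\mu_4\ge\mu_5$, and so on,
\[
 \mu_1+(\mu_2+\mu_4+\mu_6+\cdots)\ge\mu_1+\frac{1-\mu_1}{2}=\frac12+\frac{\mu_1}{2}.
\]
The terms smaller than $\mu_1/n$ contribute at most $\mu_1/2$ to the left-hand side. Dropping them and applying Lemma~\ref{lem:prefix}, we find $k\ge0$ such that
\[
 \mu_1+(\mu_2+\mu_4+\cdots+\mu_{2k})=\frac12.
\]
These terms are powers of $2$ in $[\mu_1/n,\mu_1]$, so they take at most $\log(2n)$ distinct values.

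Suppose that the $j$th distinct value among $\mu_2,\mu_4,\ldots,\mu_{2k}$ occurs there $c_j\le n/2$ times. These $c_j$ elements and the odd-indexed elements between them form a block of $2c_j-1$ equally likely elements. The blocks are disjoint and avoid $x_1$. Any set consisting of $x_1$ and, for each $j$, exactly $c_j$ elements of the $j$th block splits $\mu$. Since $\Pr[Q=A]=(4/5)^n4^{-|A|}$ for every set $A$,
\[
 \Pr[Q\text{ splits }\mu]\ge\frac14\,(4/5)^n\prod_j\binom{2c_j-1}{c_j}4^{-c_j}.
\]
Now $\binom{2c-1}{c}$ is the largest of $2c$ binomial coefficients whose sum is $4^c/2$. Each of the at most $\log(2n)$ factors is therefore at least $1/(4c_j)\ge1/(2n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Draw $N=\lfloor(n\ln n)/\rho\rfloor+1=1.25^n\cdot2^{O(\log^2n)}$ independent copies of $Q$. They fail to form a dyadic hitter with probability at most $n^ne^{-\rho N}<1$. By Lemma~\ref{lem:hitter}, some outcome is an optimal set.
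\end{proof}

\subsection{Lower bound}\label{sec:lb}

We use the hard distributions of~\cite{DFGM}. As explained in~\cite{FM}, the counting goes back to Duffus, Sands and Winkler~\cite{DSW}.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $t$ be a power of $2$ with $1\le t\le n/2$. For each set $B$ of size $2t-1$, define a dyadic distribution $\mu_B$ as follows. Every element of $B$ gets probability $1/(2t)$. The remaining $1/(2t)$ is divided, by repeated halving, so that every element outside $B$ gets a positive share.

If $Q$ splits $\mu_B$ then $\mu_B(Q\setminus B)$ is a multiple of $1/(2t)$, so $Q$ contains all or none of $X_n\setminus B$. Hence $Q$ or its complement is a $t$-element subset of $B$. One question thus serves at most $2\binom{n-t}{t-1}$ sets $B$. With $\beta=t/n$, Lemma~\ref{lem:hitter} and Stirling's formula give
\[
 u^{\Opt}(n,0)\ge\frac{\binom{n}{2t-1}}{2\binom{n-t}{t-1}}
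 =\frac{\binom nt}{2\binom{2t-1}{t}}
 \ge\frac{\binom nt}{4^t}
 \ge\frac{2^{(h(\beta)-2\beta)n}}{O(\sqrt n)}.
\]
If $n=5\cdot2^k$, take $\beta=1/5$, for which $h(\beta)-2\beta=\log1.25$. For any $n\ge8$ we can choose $t$ so that $\beta\in[0.1352,0.2704]$. The concave function $h(\beta)-2\beta$ exceeds $0.3011>\log1.232$ at both ends of this interval, and hence throughout it.
\end{proof}

\section{Open questions}

Our proofs leave two questions unanswered.
\begin{enumerate}
\item Lemma~\ref{lem:induction} holds, with the same proof, for every threshold in $[2/7,3/10]$ in place of $0.3$. Exactly which thresholds give redundancy at most $1$?
\item For $n=5\cdot2^k$, the bounds in Theorems~\ref{thm:ub} and~\ref{thm:lb} differ by a factor of $2^{O(\log^2n)}$. Can the factor $(2n)^{-\log(2n)}$ in Lemma~\ref{lem:random} be improved to $n^{-O(1)}$?
\end{enumerate}

\end{document}
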